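# SPINONS, EXCITONS AND THE SINE-GORDON LIMIT OF THE SINH-COSH GAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve analytically for the gapped spectrum of the two-component gas with pair potentials $s(s+1)/\sinh^2r$ and $-s(s+1)/\cosh^2r$, for all $s>0$, starting from its asymptotic Bethe equations. We first identify the ground state at any polarization, with no string hypothesis. For equal numbers of the two components, the spin gap is positive at every density, and each exciton gap lies in a narrow, optimal window below it. At high density the spinons and excitons acquire the masses, dispersion and scattering matrix of the solitons and breathers of the quantum sine-Gordon model with $\beta^2=8\pi/(s+1)$. We obtain the soliton mass, including its prefactor.

## I. THE S-C MODEL

The sinh-cosh (S-C) gas consists of $N=N_\uparrow+N_\downarrow$ particles on a ring of length $L$, with

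$$
H=-\frac12\sum_j\frac{\partial^2}{\partial x_j^2}+\sum_{\rm like}\frac{s(s+1)}{\sinh^2(x_j-x_l)}-\sum_{\rm unlike}\frac{s(s+1)}{\cosh^2(x_j-x_l)} .\tag{1}
$$

We take $s>0$ and write $\lambda=s+1$, $\omega=\pi/2s$ and $d=N/L$.

Integrability goes back to Calogero, Ragnisco and Marchioro [1], and the one-component solution to Sutherland [2]. Sutherland and Römer [3] derived the Bethe equations for two components. For $N_\uparrow=N_\downarrow$ they took the ground state to be a sea of bound pairs. They identified its gapped excitations, spinons and excitons, and computed them numerically at one coupling and one density. Their later papers [4] concern the gapless modes. We know of no analytic results for the gapped ones.

The potentials (1) have long been known to describe slow sine-Gordon solitons [5,6]. That correspondence concerns particles in empty space, whereas ours concerns collective modes of a dense gas. The closest earlier work is on contact attraction, where the weak-coupling gap [7,8] and the relativistic limit [9] are known. Those models are isotropic in spin, and with two components they have no excitons. An approximate sine-Gordon description of a spin gap is familiar from bosonization [10].

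Let $\Delta$ be the gap for breaking a pair into two spinons, and $\Delta_n$ the gap of the $n$th exciton, $1\le n<s$. We shall prove that $\Delta>0$ and

$$
\sin\frac{\pi n}{2s}<\frac{\Delta_n}{\Delta}<\frac{n(2s-n)}{s^2}\tag{2}
$$

at every density, and that neither bound can be improved. As $d\to\infty$ we find

$$
\Delta\sim 2\pi^{3/2}(s+1)\,\frac{\Gamma(1/2s)}{\Gamma(1/2+1/2s)}\;d^2\,e^{-\pi^2(s+1)d/4s},\tag{3}
$$

and the gapped sector becomes the sine-Gordon scattering theory.

As in [3,4], the asymptotic Bethe equations and their thermodynamic form are our starting point. We do not rederive them from (1). Our results are proved from these equations with no further approximation.

## II. PHASE SHIFTS

We need the following facts from [3]. A state contains unbound particles ($m=0$), pairs of types $m\ge1$ with $\kappa_m=s+1-m>0$, and spin waves, which reverse the spins of unbound particles. Pairs with $m=n+1\ge2$ are the excitons. At rapidity $k$ the momentum is $\eta_mk$, with $\eta_0=1$ and $\eta_m=2$ otherwise. The energy is $k^2/2$ for a particle and $k^2-\kappa_m^2$ for a pair. The Bethe equations read $L\eta_mk=2\pi I+\sum\theta_{mm'}(k-k')$.

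Up to constant signs, the amplitudes for like particles, transmission and reflection are

$$
S=e^{-i\theta_{00}}=\frac{\Gamma(1+ik/2)\Gamma(\lambda-ik/2)}{\Gamma(1-ik/2)\Gamma(\lambda+ik/2)},\quad
\frac TS=\frac{-\sin(i\pi k/2)}{\sin\pi(s+ik/2)},\quad
\frac RS=\frac{\sin\pi s}{\sin\pi(s+ik/2)} .\tag{4}
$$

The phase shifts of pairs follow by fusion:

$$
e^{-i\theta_{0m}(k)}=S(k-i\kappa_m)T(k+i\kappa_m),\qquad
\theta_{mm'}(k)=\theta_{0m'}(k-i\kappa_m)+\theta_{0m'}(k+i\kappa_m).\tag{5}
$$

A spin wave of rapidity $\Lambda$, possibly complex, does not scatter from pairs. It multiplies the amplitude of a particle by

$$
\frac{\sin\frac\pi2[s-i(k-\Lambda)]}{\sin\frac\pi2[s+i(k-\Lambda)]}.\tag{6}
$$

Let $K_{mm'}=\theta'_{mm'}/2\pi$, $\hat f(t)=\int f(k)e^{ikt}dk$ and $q=e^{-2|t|}$. With $z=ik/2$ and $u=\kappa_m/2$, the reflection formula for $\Gamma$ gives

$$
e^{-i\theta_{0m}}=\pm\frac{\Gamma(1+u+z)\Gamma(\lambda+u-z)}{\Gamma(1+u-z)\Gamma(\lambda+u+z)}\prod_{j=0}^{m-1}\frac{u+j-z}{u+j+z}.
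$$

A factor $(c-z)/(c+z)$ contributes $q^c$ to $\hat K$, and the ratio of gamma functions is a product of such factors. Putting $G=(1-q^\lambda)/(1-q)$, we obtain

$$
\hat K_{00}=G-1,\qquad \hat K_{0m}=q^{\kappa_m/2}\,\frac{1+q-q^m-q^\lambda}{1-q},\qquad \hat K_{01}=q^{s/2}G .\tag{7}
$$

The shifts in (5) multiply $\hat K_{01}$ by $2\cosh\kappa_mt$. For $m=1$ they reach the poles of the narrowest Lorentzian, and the delta function this produces is absent from $K_{11}$. Thus $A=\delta+K_{11}$ has

$$
\hat A=(1+q^s)G=2e^{-2s|t|}\,\frac{\cosh st\,\sinh\lambda t}{\sinh t},\qquad \hat A(0)=2\lambda .\tag{8}
$$

Every other kernel coupled to type 1 contains $A$ as a factor:

$$
K_{m1}=\sigma_m*A\quad(m\ne1),\qquad \hat\sigma_0=\frac1{2\cosh st},\qquad \hat\sigma_m=\frac{\cosh\kappa_mt}{\cosh st}\quad(m\ge2).\tag{9}
$$

Finally, define $U_m=K_{m0}-\sigma_m*K_{10}$. From (7),

$$
\hat U_0=\frac{\sinh(s-1)t}{2\sinh t\cosh st},\qquad \hat U_{n+1}=\frac{\sinh nt\,\coth t}{\cosh st}.\tag{10}
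$$

## III. POSITIVITY

We call $f$ a *mixture* if $\hat f$ is a positive superposition of Gaussians $e^{-\tau t^2}$, and we call $\hat f(0)$ its weight. By Bernstein's theorem, this means that $\hat f$ is completely monotone in $t^2$. The property survives sums, products and limits, and $e^{-c|t|}$ has it. So do $\sinh at/\sinh bt$ and $\cosh at/\cosh bt$ for $0\le a<b$, since they are Weierstrass products of factors $(1+a't^2)/(1+b't^2)$ with $a'<b'$.

A mixture defines a radial function, with the same transform, in any dimension. If $\hat f$ is nonzero and vanishes at infinity, that function is positive and decreasing. We use dimensions one and three. For radial $X$ of compact support, the two convolutions are related by

$$
f*_1[kX(|k|)]=k\,(f*_3X)(|k|).\tag{11}
$$

For a Gaussian, this says that $rX$ solves the one-dimensional heat equation when $X$ solves the three-dimensional one. The general case follows by superposition.

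Now put

$$
\hat\phi=\frac{\sinh t}{\sinh\lambda t},\qquad \hat\jmath_1=e^{-|t|}\frac{\sinh st}{\sinh\lambda t},\qquad \hat\jmath_0=\frac{\sinh(s-1)t}{\sinh\lambda t}.
$$

Substitution gives

$$
\frac1G=1-\hat\jmath_1,\qquad \frac{q^{s/2}}G=\hat\phi,\qquad \frac{1+q^s}G=1-\hat\jmath_0=\frac1{1+\hat U_0},\tag{12}
$$

and hence the identity on which our analysis rests:

$$
1/\hat A=1-\hat J,\qquad \hat J=\hat\jmath_1+\hat\sigma_0\hat\phi .\tag{13}
$$

Thus $J$ is a mixture of weight $1-1/2\lambda$ for every $s>0$.

Summing geometric series, we see that $K_{11}$ and $K_{00}$ are mixtures, and by (9) so are all $K_{m1}$. So is $U_{n+1}$, since $\sinh nt\coth t$ is a positive combination of terms $\cosh ct$ with $c\le n<s$. For $s\ge1$, $j_0$ and $U_0$ are mixtures or zero. For $s<1$, $-U_0$ is a mixture of weight $(1-s)/2$.

## IV. THE FERMI SEAS

Fill $|k|\le B_1=B$ with pairs of type 1, and $|k|\le B_0=Q$ with up particles. For a function with index $i=0,1$, the superscripts "in" and "out" denote its parts on $|k|\le B_i$ and $|k|>B_i$. In one and in three dimensions, consider

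$$
X_i+\sum_{j=0,1}K_{ij}*X_j^{\rm in}=\eta_i/2 .\tag{14}
$$

The symbol of this system,

$$
G\begin{pmatrix}1&q^{s/2}\\ q^{s/2}&1+q^s\end{pmatrix},
$$

is uniformly positive definite. So there is a unique solution, and it is bounded and radial. We call it $Z_i$ in one dimension and $W_i$ in three. The densities of the two seas are $Z_i^{\rm in}/\pi$.

We now show that $X_i>0$, by moving the integrals outside the seas as in [11,12]. Convolving the pair equation with $\delta-J$, and using it to eliminate $X_1^{\rm in}$ from the particle equation, gives

$$
X_1=\frac1{2\lambda}+J*X_1^{\rm out}-\sigma_0*X_0^{\rm in},\qquad
X_0=\sigma_0*X_1^{\rm out}-U_0*X_0^{\rm in}.\tag{15}
$$

First let $s<1$. The second equation determines $X_0$ from $X_1$ by a positive linear map, of norm at most $1/\lambda$ in the supremum norm. Let $c$ be the supremum of $\sigma_0$ convolved with the indicator of $|k|\le Q$. Since $Q$ is finite, $c<1/2$. The first equation is then a contraction for $X_1$, with constant $1-1/2\lambda+c/\lambda<1$. It sends functions with values in $[0,1]$ to functions with values in $[(1/2-c)/\lambda,1]$. Hence $X_1>0$, and then $X_0>0$.

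For $s\ge1$ we instead invert the whole symbol, using (12):

$$
X_0=j_0*X_0^{\rm out}+\phi*X_1^{\rm out},\qquad X_1=\frac1{2\lambda}+\phi*X_0^{\rm out}+j_1*X_1^{\rm out}.
$$

These kernels are nonnegative, and their matrix of weights has eigenvalues $1-(3\pm\sqrt5)/2\lambda$, of modulus less than one. Iteration again gives $X_i>0$. For all $s$, (14) now also gives $X_i\le\eta_i/2$.

The three-dimensional solution supplies the dressed energies. Define

$$
\epsilon_i(k)=\int_{B_i}^{|k|}2k'W_i(k')\,dk',\qquad \nu_i=-\epsilon_i^{\rm in}.\tag{16}
$$

Then $\epsilon_i$ increases with $|k|$ and vanishes at $\pm B_i$, and $\nu_i\ge0$. By (11) and (14), the derivative of $\epsilon_i-\sum_jK_{ij}*\nu_j$ is $\eta_ik$. Therefore, for $m=0,1$,

$$
\epsilon_m=e_m+\sum_{j=0,1}K_{mj}*\nu_j,\qquad e_0=\frac{k^2}2-\mu_\uparrow,\qquad e_m=k^2-\kappa_m^2-\mu_\uparrow-\mu_\downarrow\quad(m\ge1),\tag{17}
$$

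where the two constants of integration define $\mu_\uparrow$ and $\mu_\downarrow$. For $m\ge2$ we take (17) as the definition of $\epsilon_m$.

Put $h=(\mu_\uparrow-\mu_\downarrow)/2$. The pair equation reads $\epsilon_1^{\rm out}=e_1+A*\nu_1+K_{10}*\nu_0$. The moments of $\sigma_m$ give $\sigma_m*e_1=e_m+h\delta_{m0}$. Convolving with $\sigma_m$, we obtain

$$
\epsilon_m=\sigma_m*\epsilon_1^{\rm out}+U_m*\nu_0-h\delta_{m0}\qquad(m\neq1).\tag{18}
$$

All exciton energies are thus positive. Setting $m=0$ and $k=0$ gives $h>\nu_0(0)+(U_0*\nu_0)(0)$. Now $\nu_0$ is largest at the origin, and the negative part of $U_0$ has weight less than $1/2$. Hence

$$
2h>\max\nu_0 .\tag{19}
$$

## V. THE GROUND STATE

Consider any macroscopic Bethe state. It has densities $\rho_m\ge0$, hole densities $\rho_0^h,\rho_1^h\ge0$, and $d_{-1}$ spin waves per unit length. We use only its equations for $i=0,1$:

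$$
\rho_i+\rho_i^h+\sum_{m\ge0}K_{im}*\rho_m+\delta_{i0}\Sigma=\eta_i/2\pi .\tag{20}
$$

Here $\Sigma$ is the contribution of the spin waves. By (6), each spin wave contributes two terms of the form

$$
\frac14\,\frac{\sin\pi a}{\cosh\pi(k-{\rm Re}\,\Lambda)-\cos\pi a},\qquad a=s\pm{\rm Im}\,\Lambda .
$$

Each term has a fixed sign, and its integral is $(1-a)/2$ when $a$ is reduced to $(0,2)$. So $\Sigma$ has total variation at most $d_{-1}$, however the spin waves are arranged in the complex plane.

Let $\mathcal E$ be the energy per unit length, and $d_\uparrow,d_\downarrow$ the two densities. Then

$$
\mathcal E-\mu_\uparrow d_\uparrow-\mu_\downarrow d_\downarrow=\sum_m\int e_m\rho_m+2hd_{-1}.
$$

Multiply (20) by $\nu_i$, integrate, sum over $i$, and use (17). With $P=\sum_i(\eta_i/2\pi)\int\nu_i$, the result is

$$
\mathcal E-\mu_\uparrow d_\uparrow-\mu_\downarrow d_\downarrow+P
=\sum_{i=0,1}\int(\epsilon_i^{\rm out}\rho_i+\nu_i\rho_i^h)+\sum_{m\ge2}\int\epsilon_m\rho_m+\Big[2hd_{-1}+\int\nu_0\Sigma\Big].\tag{21}
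$$

By (16), (18) and (19), every term on the right is nonnegative. All of them vanish only for the two filled seas, with no excitons and no spin waves. That state is admissible because $Z_i>0$. It is therefore the unique state of least energy at its densities.

We must still show that every density occurs. Consider the map from $(B_0,B_1)$ to the sea densities $d_i=\pi^{-1}\int Z_i^{\rm in}$. It is continuous, and injective by the uniqueness just shown. Also $d_i=0$ exactly when $B_i=0$. It is proper, because integrating (14) over a sea gives $\eta_iB_i\le\pi(d_i+\sum_j\hat K_{ij}(0)d_j)$.

In the open quadrant the map is real analytic, and differentiating (14) gives

$$
\partial d_a/\partial B_j=(2/\pi)\,Z_j(B_j)\,\xi^a_j(B_j),
$$

where $\xi^a$ solves (14) with right side $\delta_{ia}$. Suppose this matrix were singular. Then some solution $\xi$ with a nonzero constant right side would have $\xi_j(B_j)=0$ for both $j$. Its derivative would solve the homogeneous equation, so $\xi$ would vanish, a contradiction. The image of the open quadrant is therefore both open and closed in it. The map is onto, with an analytic inverse there, and the boundary follows by properness.

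Thus for all $d_\uparrow\ge d_\downarrow$ the ground state consists of pairs of type 1 and up particles, each filling one interval. Its energy is real analytic for $d_\uparrow>d_\downarrow>0$, as asserted without proof in [3]. By (21), its derivatives are $\mu_\uparrow$ and $\mu_\downarrow$. As $Q\to0$, (18) gives $h\to(\sigma_0*\epsilon_1^{\rm out})(0)$. By spin reversal, $\mu_\uparrow$ jumps across $d_\uparrow=d_\downarrow$ by twice this amount, which is the gap $\Delta$ studied next.

## VI. SPINONS AND EXCITONS

We now set $Q=0$ and drop the index 1. Both $Z$ and $W$ satisfy

$$
X=\frac1{2\lambda}+J*X^{\rm out}.\tag{22}
$$

Convolution with a radially decreasing kernel preserves radial monotonicity. Iterating (22) from zero therefore shows that $X$ is nondecreasing in $|k|$, nonincreasing in $B$, and between $1/2\lambda$ and $1$. The density is $d=(2/\pi)\int Z^{\rm in}$, and $\partial d/\partial B=4Z(B)^2/\pi>0$. We put $v=\pi\lambda d/2$, so that $B\le v$.

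The dressed momenta of [3] are $p_m=\eta_mk-\theta_{m1}*Z^{\rm in}/\pi$. We use (9) and $A*Z^{\rm in}=1-Z^{\rm out}$ for these, and (18) for the energies $E_m$ in zero field:

$$
E_m=\sigma_m*\epsilon^{\rm out},\qquad p_m'=2\,\sigma_m*Z^{\rm out},\qquad \sigma_0(k)=\frac1{4s\cosh\omega k}.\tag{23}
$$

The first formula has a counterpart for contact attraction [13]. Each $E_m$ is least at $k=0$, so $\Delta=2E_0(0)$ and $\Delta_n=E_{n+1}(0)$.

By (16), $\epsilon^{\rm out}$ decreases with $B$, and it tends to $k^2$ as $B\to0$. Hence $\Delta$ decreases strictly with the density, starting from $s^2$. Since $\epsilon^{\rm out}\ge(k^2-v^2)/2\lambda$,

$$
\Delta\ge\frac1{2\lambda s}\int_v^\infty(k^2-v^2)e^{-\omega k}dk>\frac{2sd}{\pi}\,e^{-\pi^2\lambda d/4s}.\tag{24}
$$

The gap never closes.

For the excitons, $\sigma_m(k)=\sigma_0(k+i\kappa_m)+\sigma_0(k-i\kappa_m)$. With $\alpha_n=\pi n/2s$, this gives

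$$
F_n(k)\equiv\frac{\sigma_{n+1}(k)}{2\sigma_0(k)}=\frac{\sin\alpha_n}{1-\cos^2\alpha_n/\cosh^2\omega k}.
$$

The ratio $\Delta_n/\Delta$ is the average of $F_n$ with weight $\sigma_0\epsilon^{\rm out}$. As $|k|$ grows, $F_n$ decreases strictly to $\sin\alpha_n$. Hence $\sin\alpha_n<\Delta_n/\Delta<F_n(B)$, which proves the lower bound in (2) and shows that it is reached as $d\to\infty$.

The upper bound uses the monotonicity of the three-dimensional solution. For $k>B$, (16) gives

$$
\epsilon(k)\le(k^2-B^2)W(k)<k\epsilon'(k)/2 .
$$

So $\epsilon^{\rm out}/k^2$ is nondecreasing in $|k|$ and not constant. By Chebyshev's integral inequality, the average of $F_n$ with weight $\sigma_0\epsilon^{\rm out}$ is strictly less than its average with weight $\sigma_0k^2$. By (9), the latter is

$$
(s^2-\kappa_{n+1}^2)/s^2=n(2s-n)/s^2,
$$

and it is reached as $d\to0$. This proves (2). In particular, every exciton gap stays below the two-spinon threshold at all densities.

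Finally, put $\zeta=\omega k$ and expand $\sigma_0$ in exponentials. For $|k|<B$ we obtain the convergent series

$$
E_0=\sum_{j\ge0}(-1)^ja_j\cosh(2j+1)\zeta,\qquad p_0=\sum_{j\ge0}(-1)^jb_j\sinh(2j+1)\zeta,\tag{25}
$$

where, after an integration by parts in $a_j$,

$$
a_j=\frac{4}{\pi(2j+1)}\int_B^\infty kW e^{-(2j+1)\omega k}dk,\qquad
b_j=\frac{4}{\pi(2j+1)}\int_B^\infty Z e^{-(2j+1)\omega k}dk .
$$

For the $n$th exciton, $(-1)^j$ is replaced by $2\sin(2j+1)\alpha_n$. The ratios $a_j/a_0$ and $b_j/b_0$ are at most $e^{-2j\omega B}$.

## VII. THE EDGE OF THE SEA

To evaluate $a_0$ and $b_0$ at high density we use the Wiener-Hopf method, as in [7,8]. Seen from its boundary, the exterior of a large ball tends to a half-space. The iteration of (22) converges geometrically, so by dominated convergence $Z(B+x)$ and $W(B+x)$ tend to the same limit $Z_\infty(x)$. It satisfies

$$
Z_\infty(x)=\frac1{2\lambda}+\int_0^\infty J(x-x')Z_\infty(x')\,dx',\tag{26}
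$$

and it increases to 1 as $x\to\infty$. We claim that $\int_0^\infty Z_\infty e^{-px}dx=g(p)/p$, where

$$
g(p)=\frac{\sqrt\pi\,\Gamma(1+y)\,y^{2sy}e^{by}}{\Gamma(1+\lambda y)\,\Gamma(1/2+sy)},\qquad y=\frac p\pi,\qquad b=\lambda\ln\lambda+s\ln s-2s .\tag{27}
$$

This function is analytic and nonzero for ${\rm Re}\,p>0$, and continuous up to the imaginary axis. It has $g(0)=1$, and tends to $(2\lambda)^{-1/2}$ by Stirling's formula. The reflection formula and (8) give $\hat A(t)=2\lambda g(it)g(-it)$.

Let $\chi$ be the derivative of $Z_\infty1_{x\ge0}$. It is a probability measure on $[0,\infty)$, with Laplace transform $\tilde\chi$. Differentiating (26) shows that $(\delta-J)*\chi$ is a finite measure on $(-\infty,0]$. Hence $\tilde\chi/g$ continues to a bounded entire function. It equals 1 at $p=0$, so $\tilde\chi=g$, as claimed.

Because $B$ appears in an exponent, we need it in terms of $d$ up to $o(1)$. The transforms $\hat J$ and $\hat K_{11}$ are smooth on $t\ge0$ and decay exponentially, and $\hat J'(0+)=-s/\lambda$. Integration by parts gives $K_{11}=O(k^{-2})$ and

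$$
\bar J(x)\equiv\int_x^\infty J=\frac{s}{\pi\lambda x}+O(x^{-3}).
$$

For $x\ge0$, let $Y_B(x)=1-Z(B+x)$ and $Y=1-Z_\infty$. By (14), both lie between $0$ and $\int_x^\infty K_{11}\le C/(1+x)$. Integrating (22) over the sea, and then using dominated convergence, we find

$$
\begin{aligned}
v&=B+2\lambda\int_0^\infty[1-Y_B(x)]\,[\bar J(x)-\bar J(x+2B)]\,dx\\
&=B+2\lambda\int_0^{2B}\bar J-2\lambda\int_0^\infty Y\bar J+o(1).
\end{aligned}
$$

On the other hand, (26) says $Y(x)=\bar J(x)+\int_0^\infty J(x-x')Y(x')dx'$. Integrating over $(0,\ell)$ gives

$$
\int_0^\ell Y=2\lambda\int_0^\ell\bar J-2\lambda\int_0^\infty Y\bar J+O(\ell^{-1}\ln\ell).
$$

Therefore $v=B+\int_0^{2B}Y+o(1)$, and $\int_0^\ell Y=(2s/\pi)\ln\ell+C_0+o(1)$ for some constant $C_0$.

The Laplace transform of $Y$ is then $-(2s/\pi)(\ln p+\gamma)+C_0+o(1)$ as $p\to0$, where $\gamma$ is Euler's constant. It also equals $(1-g)/p$, and $g=1+2sy(\ln2y+\gamma)+by+o(y)$. Comparison gives $C_0=(2s/\pi)\ln(\pi/2)-b/\pi$, so

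$$
v=B+\frac{2s}\pi\ln\pi B-\frac b\pi+o(1).\tag{28}
$$

## VIII. RESULTS FOR HIGH DENSITY

By the last section, $b_0\sim(4/\pi)e^{-\omega B}g(\omega)/\omega$ and $a_0\sim Bb_0\sim vb_0$. From (27) and (28),

$$
\frac{g(\omega)}\omega=\frac{e^{b/2s}\,\Gamma(1/2s)}{\sqrt\pi\,\lambda\,\Gamma(\lambda/2s)},\qquad e^{-\omega B}\sim\pi v\,e^{-b/2s}e^{-\omega v}.
$$

The constant $b$ cancels, leaving

$$
\mathcal M\equiv b_0\sim2\sqrt\pi\,\frac{\Gamma(1/2s)}{\Gamma(1/2+1/2s)}\;d\;e^{-\pi^2(s+1)d/4s}.\tag{29}
$$

In (25) only the terms $j=0$ survive. Uniformly for bounded $\zeta$,

$$
E_0\sim v\mathcal M\cosh\zeta,\qquad p_0\sim\mathcal M\sinh\zeta .\tag{30}
$$

The same holds for the $n$th exciton, with $\mathcal M$ replaced by $2\mathcal M\sin(\pi n/2s)$. Since $\Delta\sim2v\mathcal M$, this proves (3). These are the soliton and breather masses [5,14] of the sine-Gordon model with

$$
\xi\equiv\frac{\beta^2}{8\pi-\beta^2}=\frac1s .
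$$

The limiting velocity $v$ agrees asymptotically with the sound velocity $BW(B)/Z(B)$ of the pairs.

We turn to scattering. The phase shift of two gapped excitations includes the backflow of the sea [15]:

$$
\Theta_{mm'}(k,k')=\theta_{mm'}(k-k')-(K_{m1}*f^{\rm in})(k),\qquad f+K_{11}*f^{\rm in}=\theta_{1m'}(\,\cdot-k').
$$

By (9),

$$
\Theta_{mm'}(k,k')=(\theta_{mm'}-\sigma_m*\theta_{1m'})(k-k')+(\sigma_m*f^{\rm out})(k).\tag{31}
$$

Now $f=(\delta-J)*\theta_{1m'}(\,\cdot-k')+J*f^{\rm out}$. The function $(\delta-J)*\theta_{1m'}$ is the odd primitive of $2\pi\sigma_{m'}$, and so is bounded by $\pi$. Hence $|f|\le2\pi\lambda$, and the last term of (31) is $O(e^{-\omega(B-|k|)})$. To the same accuracy, pairs removed at $\pm B$ add only a constant phase, because $\theta_{m1}-\sigma_m*\theta_{11}$ is a primitive of $2\pi\sigma_m$.

For two spinons, the first term of (31) is the odd primitive of $2\pi U_0$. Spin waves do not couple to pairs, so the ratios $T/S$ and $R/S$ in (4) are not dressed. With $\zeta$ now the rapidity difference, the limiting amplitudes are

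$$
S=\exp\left[-i\int_0^\infty\frac{dw}{w}\,\frac{\sin w\zeta\,\sinh\frac\pi2(1-\xi)w}{\sinh\frac\pi2\xi w\,\cosh\frac\pi2w}\right],\quad
\frac TS=\frac{\sinh(\zeta/\xi)}{\sinh[(i\pi-\zeta)/\xi]},\quad
\frac RS=\frac{\sinh(i\pi/\xi)}{\sinh[(i\pi-\zeta)/\xi]} .\tag{32}
$$

Up to the constant signs dropped in (4), this is the sine-Gordon soliton scattering matrix [5].

For excitons, $\sigma_m*\theta_{1m'}$ is obtained from $\sigma_0*\theta_{10}$ by the same imaginary shifts as in (5). This is legitimate because $\sigma_0*\theta_{10}$ is analytic for $|{\rm Im}\,k|<2s$. The limiting exciton amplitudes therefore follow from (32) by fusion with shifts $\pm i\pi(1-n\xi)/2$ in $\zeta$. That is precisely how the breather amplitudes are constructed.

The limit extends to a finite density of spinons. Keep $Q$ fixed as $B\to\infty$. Since $1+\hat U_0\ge1/2$, the second equation of (15) gives $Z_0^{\rm in}=O(e^{-\omega B})$. By the first, $Z_1$ differs from its value at $Q=0$ by $O(e^{-\omega B})$. The spinon density thus obeys

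$$
\rho_0+U_0*\rho_0^{\rm in}=\frac{\omega\mathcal M}{2\pi}\cosh\omega k\,[1+o(1)]\qquad(|k|\le Q),
$$

which is Haldane's equation for the sine-Gordon soliton fluid [16].

The numbers published in [3] provide a check. For $s=3/2$ and $d=0.943$ they are $\Delta=1.170$ and $\Delta_1=1.017$. Their ratio, $0.869$, lies in the window $(0.866,\,0.889)$ given by (2). The asymptotic formula (3) gives $\Delta\approx1.22$ even at this moderate density.

A heuristic check comes from bosonization. At high density, backscattering between the components has dimension $2/\lambda$ and strength proportional to $e^{-\pi^2d/2}$. This suggests $\mathcal M\propto d\,(e^{-\pi^2d/2})^{\lambda/2s}$, in agreement with (29).

As $s$ runs over $(0,\infty)$, the coupling $\beta^2=8\pi/(s+1)$ covers the whole massive range $0<\beta^2<8\pi$. A single family of Galilean gases with two-body forces thus contains every massive sine-Gordon scattering theory. We have established this for the spectrum and the scattering matrix; correlation functions are not treated here.
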